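\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks[3]
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title{Outer magnitude and the convex magnitude conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

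\begin{document}

\begin{abstract}
  Leinster and Willerton conjectured that the magnitude of a convex
  body is a linear combination of its intrinsic volumes. This is false
  when magnitude is extended from finite to compact spaces by
  approximation from within. This paper constructs a second extension,
  outer magnitude, for which it is true in every dimension. A compact
  set is cut by Poisson hyperplanes, and the resulting cells are
  metrized by counting separating hyperplanes. It is proved that for
  every compact set the magnitudes of these finite spaces converge
  almost surely to a constant, and that this constant is the upper
  semicontinuous envelope of finite magnitude, the usual extension
  being the lower envelope. The limit is computed for all convex sets
  in finite-dimensional positive definite normed spaces and in
  hyperbolic spaces, and for all $\ell_1$-convex sets. Finally, it is
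  determined exactly when the usual extension behaves in the same way:
  on the convex subsets of a positive definite normed space, it is a
  valuation only in $\R$ and $\ell_1^2$, and it is continuous only in
  dimensions one and two and in $\ell_2^3$ and $\ell_2^4$.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Magnitude is an invariant of metric spaces which Leinster
\cite{Leinster} derived from the Euler characteristic of an enriched
category. Call a metric space \dfn{positive definite} if the matrix
$[e^{-d(x,y)}]$ is positive definite on each finite subset. A finite
space $A$ of this kind carries exactly one signed measure $w$, its
\dfn{weighting}, with $\int e^{-d(x,y)} \, dw(y) = 1$ for all $x \in
A$, and its \dfn{magnitude} is $\abs{A} = w(A)$. Meckes \cite{M-pdms}
proved that if $A$ is compact and positive definite, then the
magnitudes of finite subsets of $A$ converge as the subsets fill out
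$A$, and that the limit agrees with the other definitions which had
been proposed. That limit, also written $\abs{A}$, has been the
accepted meaning of magnitude for compact spaces ever since.

The geometric side of the subject grew around the \emph{convex
magnitude conjecture} of Leinster and Willerton (\cite{LW},
\cite[Conjecture 3.5.10]{Leinster}), according to which
\begin{equation}\label{E:LW}
  \abs{K} = \sum_{k=0}^n \frac{V_k(K)}{k!\,\omega_k}
\end{equation}
for compact convex $K \subseteq \ell_2^n$. Here $V_k$ is the $k$th
intrinsic volume and $\omega_k$ is the volume of the unit ball of
$\ell_2^k$. The substance of the conjecture is that on convex sets
magnitude obeys inclusion--exclusion, varies continuously, and records
every intrinsic volume. Leinster made the parallel conjecture
(\cite[Conjecture 3.4.10]{Leinster}, \cite[Conjecture 4.5]{LM}) that
\begin{equation}\label{E:l1}
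  \abs{A} = \sum_{k=0}^n 2^{-k} V_k'(A)
\end{equation}
for compact geodesic (or $\ell_1$-convex) sets $A \subseteq \ell_1^n$,
where $V_k'(A)$ is the sum of the volumes of the $k$-dimensional
coordinate projections of $A$.

Both conjectures are false. Barcel\'o and Carbery \cite{BC} disproved
\eqref{E:LW} for five-dimensional balls. Gimperlein and Goffeng
\cite{GG,GG-Willmore} showed that for smooth bodies in odd dimensions
the first three terms in the large-scale expansion of magnitude are
multiples of intrinsic volumes, but the fourth is not. Leinster and
Meckes \cite[Theorem 4.6]{LM} proved \eqref{E:l1} for convex sets with
nonempty interior, and Pendyala \cite{Pendyala} recently disproved it
in general using a triangle in $\ell_1^3$. What has survived is an
inequality. By approximating with subspaces of $\ell_1^N$, Meckes
\cite{M-intrinsic,M-HT} showed that in a positive definite normed
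space $E$ of dimension $n$,
\begin{equation}\label{E:Meckes}
  \abs{K} \le \sum_{k=0}^n 4^{-k} \mu_k^E(K),
\end{equation}
where the $\mu_k^E$ are the Holmes--Thompson intrinsic volumes of $E$.
He noted in \cite{M-intrinsic} that the inequality can be strict, so
that magnitude must be discontinuous somewhere in the approximation.

The main purpose of this paper is to show that the fault lies in the
passage from finite to compact spaces, and that it can be repaired.
Crofton's formula expresses the distance between two points of $E$ as
the measure of the set of hyperplanes separating them. Given a compact
set $A \subseteq E$, take a Poisson process of hyperplanes with $N$
times this measure as its intensity. Let $A_N$ be the set of cells
which meet $A$, the distance between two cells being $1/N$ times the
number of hyperplanes between them. These finite spaces converge to
$A$ in the Gromov--Hausdorff distance. Theorem \ref{T:existence} shows
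that for \emph{every} compact $A$ the limit
\[
  \abs{A}^* = \lim_{N \to \infty} \abs{A_N}
\]
exists almost surely and is not random. It will be called the
\dfn{outer magnitude} of $A$. It equals Leinster's magnitude when $A$
is finite, and Theorem \ref{T:convex} and Corollary \ref{T:normed}
show that for compact convex sets
\begin{equation}\label{E:main}
  \abs{K}^* = \sum_{k=0}^n 4^{-k} \mu_k^E(K), \qquad
  \text{and in particular} \quad
  \abs{K}^* = \sum_{k=0}^n \frac{\omega_k}{4^k} V_k(K)
  \quad \text{in } \ell_2^n.
\end{equation}
Outer magnitude also satisfies \eqref{E:l1} for all compact
$\ell_1$-convex sets, and there are formulas like \eqref{E:main} in
hyperbolic and spherical geometry. For arbitrary compact sets it
determines volume and Minkowski dimension (Theorem \ref{T:volume}).

The value $\abs{A}^*$ is not an accident of the random construction.
Suppose that $A$ is approximated by finite sets in any manner, while
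the measure on hyperplanes which defines the metric is approximated
weakly. By Theorem \ref{T:envelope}, the smallest possible limit of
the magnitudes is $\abs{A}$ and the largest is $\abs{A}^*$. Finite
magnitude thus has two extremal extensions, and it is the upper one
which has the structure predicted by Leinster and Willerton. The
coefficients in \eqref{E:main} are not those of \eqref{E:LW} when $k
\ge 2$, but some change is unavoidable. The ball of radius $r$ in
$\ell_2^5$ has magnitude $r^5/120 + r^4/8 + O(r^3)$ \cite{BC}, whereas
\eqref{E:LW} gives $r^5/120 + r^4/9 + O(r^3)$. By lower
semicontinuity, no approximation by positive definite spaces can
produce the smaller value.

A second purpose is to find out exactly how much of the conjectured
picture holds for the usual magnitude. Continuity within a fixed
positive definite space was posed as an open question in
\cite{M-pdms}, with convex subsets of $\ell_2^n$ singled out, and
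again for normed spaces in \cite[Section 5, Question (2)]{LM}.
Pendyala's example gives a negative answer for $\ell_1^3$. Theorem
\ref{T:continuity} answers the question for convex sets in every
finite-dimensional positive definite normed space $E$: magnitude is
continuous if and only if $\dim E \le 2$ or $E$ is isometric to
$\ell_2^3$ or $\ell_2^4$. Theorem \ref{T:valuation} shows that it
obeys inclusion--exclusion only in $\R$ and $\ell_1^2$.

Section \ref{S:cubes} contains the finite part of the argument.
Section \ref{S:outer} constructs outer magnitude and computes it, and
Section \ref{S:normed} proves the two classification theorems.

\section*{Notation and conventions}

Compact sets are nonempty unless the contrary is stated, and $\#S$ is
the cardinality of $S$. For signed measures on a metric space, write
\[
  Z(\mu,\nu) = \int\!\!\int e^{-d(x,y)} \, d\mu(x) \, d\nu(y).
\]
The following results of \cite{M-pdms} will be used freely. Subsets of
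$L_1$ are positive definite. For a compact positive definite space
$A$, the magnitude $\abs{A}$ is the supremum of $\mu(A)^2/Z(\mu,\mu)$
over finite signed measures with $Z(\mu,\mu) \ne 0$, or just over
finitely supported ones, and so it is monotone under inclusion. On
such spaces it is lower semicontinuous in the Gromov--Hausdorff
distance.

A normed space $E = (\R^n, \norm{\cdot})$, $n \ge 1$, is positive
definite if and only if it embeds isometrically in $L_1$
\cite[Corollary 3.5]{M-pdms}, that is, if and only if
\begin{equation}\label{E:generating}
  \norm{x} = \int_{S^{n-1}} \abs{\inprod{x}{\theta}} \, d\rho(\theta)
\end{equation}
for a finite, even, positive measure $\rho$. This \dfn{generating
measure} is unique (see \cite[Section 3.5]{Schneider}). The unit ball
of $E$ is denoted by $B$ and the Euclidean norm by $\norm{\cdot}_2$. A
function $\Phi$ of compact convex sets is a \dfn{valuation} if $\Phi(K
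\cup L) + \Phi(K \cap L) = \Phi(K) + \Phi(L)$ whenever $K \cup L$ is
convex. Fourier transforms are normalized as $\widehat{f}(\xi) = \int
f(x) e^{-i\inprod{x}{\xi}} \, dx$. Standard results of probability
theory may be found in \cite{Kallenberg}, and those on Poisson
processes in \cite{LP}.

\bigskip

\section{Magnitude in Hamming cubes} \label{S:cubes}

This section has two main results. Lemma \ref{T:thinning} controls the
effect on an arbitrary subset of a cube of forgetting coordinates at
random, and is the reason that outer magnitude exists. Proposition
\ref{T:cells} is an exact formula for the subsets which come from
convex sets.

Let $I$ be a set with $m$ elements, let $\eps > 0$, and give $Q =
\{-1,1\}^I$ the metric $d(x,y) = \eps\, \#\{i : x_i \ne y_i\}$. Put
\[
  q = e^{-\eps}, \qquad \tau = \frac{1-q}{1+q} = \tanh\frac{\eps}{2}.
\]
Each $f \colon Q \to \R$ has a unique expansion $f = \sum_{S \subseteq
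I} f_S \chi_S$, where $\chi_S(x) = \prod_{i \in S} x_i$. For $J
\subseteq I$ and $X \subseteq Q$, let $X|_J \subseteq \{-1,1\}^J$ be
the set of restrictions $x|_J$ with $x \in X$. A \dfn{$p$-random
subset} of $I$ contains each element independently with probability
$p$. Working one coordinate at a time shows that
\begin{equation}\label{E:kernel}
  e^{-d(x,y)}
  = (1+\tau)^{-m} \sum_{S \subseteq I} \tau^{\#S} \chi_S(x) \chi_S(y)
  = \Prob\bigl(x|_J = y|_J\bigr),
\end{equation}
where $J$ is $(1-q)$-random.

For nonempty $X \subseteq Q$ and $\alpha > 0$, define
\[
  G_\alpha(X) = \min \Bigl\{ \sum_{S \subseteq I} \alpha^{-\#S} f_S^2
  \;:\; f = 1 \text{ on } X \Bigr\}.
\]
This quantity lies in $(0,1]$, increases with $X$, and satisfies
\begin{equation}\label{E:compare}
  G_\alpha(X) \le G_{\alpha'}(X) \le (\alpha/\alpha')^m G_\alpha(X)
  \qquad \text{for } 0 < \alpha' \le \alpha.
\end{equation}
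The first lemma is the dual description of magnitude from
\cite{M-capacities}, written out for the cube.

\begin{lemma}\label{T:dual}
  For every nonempty $X \subseteq Q$, $\abs{X} = (1+\tau)^m
  G_\tau(X)$.
\end{lemma}

\begin{proof}
  Let $w$ be the weighting of $X$ and put $c_S = \int \chi_S \, dw$.
  By \eqref{E:kernel}, $\abs{X} = Z(w,w) = (1+\tau)^{-m} \sum_S
  \tau^{\#S} c_S^2$. If $f = 1$ on $X$, the Cauchy--Schwarz inequality
  gives
  \[
    \abs{X}^2 = \Bigl( \sum_S f_S c_S \Bigr)^2
    \le (1+\tau)^m \abs{X} \sum_S \tau^{-\#S} f_S^2.
  \]
  Equality holds for $f(x) = \int e^{-d(x,y)} \, dw(y)$, which equals
  $1$ on $X$ and has coefficients $f_S = (1+\tau)^{-m} \tau^{\#S}
  c_S$.
\end{proof}

\medskip

\begin{lemma}\label{T:thinning}
  Let $X \subseteq Q$ be nonempty and let $J$ be a $p$-random subset
  of $I$, where $0 < p \le 1$. Then $G_{p\alpha}(X) \le \E\,
  G_\alpha(X|_J)$ for every $\alpha > 0$.
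\end{lemma}

\begin{proof}
  For each $J$ let $f^J$ achieve the minimum in $G_\alpha(X|_J)$.
  Regarded as a function on $Q$, it equals $1$ on $X$, and $f^J_S = 0$
  unless $S \subseteq J$. Hence $f = \E f^J$ equals $1$ on $X$, and
  \[
    f_S^2 = \bigl( \E\, f^J_S \ind_{S \subseteq J} \bigr)^2
    \le \Prob(S \subseteq J) \, \E (f^J_S)^2 = p^{\#S}\, \E (f^J_S)^2.
  \]
  Multiply by $(p\alpha)^{-\#S}$ and sum over $S$.
\end{proof}

\medskip

\begin{lemma}\label{T:count}
  If $X \subseteq Q$ is nonempty and $J$ is $(1-q)$-random, then
  $\abs{X} \le \E\, \#(X|_J)$.
\end{lemma}

\begin{proof}
  Let $w^J$ be the image in $X|_J$ of the weighting $w$ of $X$. Then
  $\sum_z w^J(z) = \abs{X}$ for every $J$, and $\E \sum_z w^J(z)^2 =
  Z(w,w) = \abs{X}$ by \eqref{E:kernel}. The Cauchy--Schwarz
  inequality gives $\abs{X}^2 \le \abs{X} \, \E\, \#(X|_J)$.
\end{proof}

\medskip

Now let $\mathbf{h} = (h_i)_{i \in I}$ be a family of affine functions
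on $\R^n$. For $S \subseteq I$ let $H_S$ be the set of common zeros of
the $h_i$ with $i \in S$, so that $H_\emptyset = \R^n$. A sign vector
$x \in Q$ is \dfn{compatible} with a point $a \in \R^n$ if $x_i h_i(a)
\ge 0$ for all $i$. For $A \subseteq \R^n$ define
\[
  X(A,\mathbf{h}) = \{ x \in Q : x \text{ is compatible with some } a
  \in A \}.
\]
Note that $X(A,\mathbf{h})|_J = X(A,\mathbf{h}|_J)$. Call $A$
\dfn{$\mathbf{h}$-convex} if any two of its points are joined by a
path in $A$ along which every $h_i$ is monotone. Convex sets have this
property, and it is preserved on intersecting with any of the sets
$\{h_i \ge 0\}$, $\{h_i \le 0\}$, $\{h_i = 0\}$.

For $c \in \{-1,0,1\}^I$ let $\dim c = \#\{i : c_i = 0\}$, and let
$P_c$ be the set of $a \in \R^n$ such that $c_i h_i(a) \ge 0$ when
$c_i \neq 0$ and $h_i(a) = 0$ when $c_i = 0$. The next identity is a
form of the classical face count for arrangements \cite{Zaslavsky}.
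For convex $A$, the sets $X(A,\mathbf{h})$ are the motivating examples
of Lawrence's lopsided sets \cite{Lawrence}.

\begin{lemma}\label{T:faces}
  If $A$ is $\mathbf{h}$-convex, possibly empty, then as polynomials
  in $u$,
  \begin{equation}\label{E:faces}
    \sum_{c \,:\, A \cap P_c \ne \emptyset} (u-1)^{\dim c}
    = \sum_{S \,:\, A \cap H_S \ne \emptyset} u^{\#S}.
  \end{equation}
\end{lemma}

\begin{proof}
  The two sides agree if $I$ is empty. Otherwise fix $i \in I$ and put
  $I' = I \setminus \{i\}$. For $c' \in \{-1,0,1\}^{I'}$, the set $C =
  A \cap P_{c'}$ is empty or connected, so it meets both $\{h_i \ge
  0\}$ and $\{h_i \le 0\}$ exactly when it meets $H_{\{i\}}$. The
  three extensions of $c'$ therefore contribute
  \[
    (u-1)^{\dim c'} \bigl( \ind_{C \ne \emptyset}
    + u \, \ind_{C \cap H_{\{i\}} \ne \emptyset} \bigr)
  \]
  to the left side $L(A,I)$ of \eqref{E:faces}. Thus $L(A,I) = L(A,I')
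  + u L(A \cap H_{\{i\}}, I')$. The right side satisfies the same
  recursion.
\end{proof}

\medskip

\begin{prop}\label{T:cells}
  If $A$ is nonempty and $\mathbf{h}$-convex, then
  \[
    \abs{X(A,\mathbf{h})} = \sum_{S \,:\, A \cap H_S \ne \emptyset}
    \tau^{\#S}.
  \]
\end{prop}

\begin{proof}
  Write $X = X(A,\mathbf{h})$, and let all sums over $c$ be restricted
  to those with $A \cap P_c \neq \emptyset$. For such $c$ the subcube
  $Q_c = \{y \in Q : y_i = c_i \text{ whenever } c_i \ne 0\}$ lies in
  $X$. Define a measure on $X$ by
  \[
    w = \sum_c \Bigl( \frac{-q}{1+q} \Bigr)^{\dim c}
    \sum_{y \in Q_c} \delta_y .
  \]
  Let $x \in X$. Since $\sum_{y \in Q_c} e^{-d(x,y)} = (1+q)^{\dim c}
  q^{\#\{i \,:\, c_i = -x_i\}}$, it follows that
  \[
    \int e^{-d(x,y)} \, dw(y)
    = \sum_c (-1)^{\dim c} q^{\#\{i \,:\, c_i \ne x_i\}}
    = \E \sum_{c \,:\, c|_J = x|_J} (-1)^{\dim c},
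  \]
  where $J$ is $(1-q)$-random. The last sum is the left side of
  \eqref{E:faces} at $u = 0$, for the family $\mathbf{h}|_{I \setminus
  J}$ and the set $A \cap \bigcap_{i \in J} \{x_i h_i \ge 0\}$. This
  set is nonempty because $x \in X$, so the sum is $1$. Hence $w$ is
  the weighting of $X$. Its total mass is $\sum_c (\tau - 1)^{\dim
  c}$, because $\tau - 1 = -2q/(1+q)$, and \eqref{E:faces} with $u =
  \tau$ completes the proof.
\end{proof}

\medskip

Proposition \ref{T:cells} is a discrete counterpart of \cite[Theorem
4.6]{LM}. When $X$ is the set of all cells of an arrangement,
$[e^{-d(x,y)}]$ is a Varchenko matrix. Gao and Zhang \cite{GZ} found
its diagonal form for arrangements in semigeneral position, and
Koizumi and Liu \cite{KoLi} have studied the magnitude and magnitude
homology of cell graphs of arrangements.

\bigskip

\section{Outer magnitude} \label{S:outer}

The first of the three subsections below constructs outer magnitude
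and characterizes it without reference to randomness. The second
computes it for convex and geodesic sets, and the third describes its
growth for arbitrary compact sets.

\subsection{Existence and semicontinuity} ~

Fix a closed Euclidean ball $D \subseteq \R^n$ with center $0$ and
radius $R$. Identify $(\theta,s) \in \Omega = S^{n-1} \times [-R,R]$
with the affine function $h(a) = \inprod{a}{\theta} - s$, so that
$\Omega$ is the compact space of oriented hyperplanes meeting $D$. A
finite positive measure $\lambda$ on $\Omega$ is a \dfn{Crofton
measure} if $\lambda\{h : h(a) = 0\} = 0$ for every $a \in \R^n$, and
\[
  d_\lambda(a,b) = \lambda \{ h : h(a) h(b) < 0 \}
\]
is positive for distinct $a, b \in D$. The map $a \mapsto \ind_{h(a) >
0}$ then embeds $(D,d_\lambda)$ isometrically in $L_1(\lambda)$, so
$d_\lambda$ is a positive definite metric. It is continuous by
dominated convergence, and hence induces the usual topology on $D$.
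Subsets of $D$ carry this metric, and a subscript $\lambda$ is added
to magnitudes when more than one measure is in use.

By \eqref{E:generating}, a positive definite norm arises from $\lambda
= \rho \otimes ds$. By the Crofton formulas in spaces of constant
curvature \cite{Santalo}, further examples are given by a ball in
hyperbolic space, in the Klein model, and by a ball in an open
hemisphere, under central projection.

\begin{lemma}\label{T:uniform}
  Suppose that finite positive measures $\lambda_j$ on $\Omega$
  converge weakly to a Crofton measure $\lambda$. Then both
  $\lambda_j\{h : h(a)h(b) < 0\}$ and $\lambda_j\{h : h(a)h(b) \le
  0\}$ converge to $d_\lambda(a,b)$, uniformly for $a, b \in D$.
\end{lemma}

\begin{proof}
  By compactness it is enough to consider sequences $a_j \to a$ and
  $b_j \to b$. Given $\delta > 0$, for large $j$ the two sets
  associated with $(a_j,b_j)$ contain the open set $\{h(a)h(b) <
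  -\delta\}$ and lie in the closed set $\{h(a)h(b) \le \delta\}$.
  Apply the portmanteau theorem and let $\delta \to 0$.
\end{proof}

\medskip

Let $h_1, h_2, \dotsc$ be independent with law
$\lambda/\lambda(\Omega)$. Independently of these, let $0 = m_0 \le
m_1 \le \dotsb$ have independent Poisson increments of mean
$\lambda(\Omega)$. The blocks $\eta_j = \{h_i : m_{j-1} < i \le m_j\}$
are independent Poisson processes of intensity $\lambda$, and $\Pi_N =
\eta_1 \cup \dots \cup \eta_N$ is a Poisson process of intensity
$N\lambda$. For compact $A \subseteq D$ define the finite metric space
\[
  A_N = X(A, \Pi_N), \qquad \text{with } \eps = 1/N,
\]
and write $\tau_N = \tanh(1/2N)$. Three facts hold almost surely.

First, $m_N/N \to \lambda(\Omega)$ and $N^{-1} \sum_{i \le m_N}
\delta_{h_i} \to \lambda$ weakly. If $x$ and $y$ are compatible with
$a$ and $b$, then the number of coordinates in which they differ lies
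between $\#\{i : h_i(a)h_i(b) < 0\}$ and $\#\{i : h_i(a)h_i(b) \le
0\}$. So Lemma \ref{T:uniform} implies that $A_N \to A$ in the
Gromov--Hausdorff distance.

Second, the hyperplanes are in general position. When $H_S \ne
\emptyset$, let $v_S$ be the point of $H_S$ of least Euclidean norm.
Since $v_S$ is independent of $h_j$ for $j \notin S$,
\begin{equation}\label{E:generic}
  h_j(v_S) \ne 0 \qquad \text{whenever $S$ is finite, $H_S \ne
  \emptyset$, and $j \notin S$.}
\end{equation}
It follows that hyperplanes with a common point have linearly
independent normals, for otherwise $H_S = H_{S \setminus \{j\}}$ for
some $j \in S$. Thus $A_N$ is exactly the set of cells of the
arrangement whose closures meet $A$.

Third, let $U_{k,N}(A)$ be the number of $k$-element sets $S \subseteq
\{1,\dotsc,m_N\}$ with $A \cap H_S \neq \emptyset$, and define
$\Lambda_0(A) = 1$ and
\[
  \Lambda_k(A) = \lambda^{\otimes k} \bigl\{ (h_1,\dotsc,h_k) :
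  h_1, \dotsc, h_k \text{ have a common zero in } A \bigr\}.
\]
Then $U_{k,N}(A) = 0$ for $k > n$, and Hoeffding's strong law for
$U$-statistics \cite{Hoeffding} gives
\begin{equation}\label{E:U}
  \tau_N^k \, U_{k,N}(A) \longrightarrow \frac{\Lambda_k(A)}{2^k k!}.
\end{equation}

The magnitude of $A_N$ is not in general a combination of
$U$-statistics. However, Lemma \ref{T:thinning} shows that the
backward martingale proof of the strong law still applies to it.

\begin{thm}\label{T:existence}
  Let $\lambda$ be a Crofton measure and let $A \subseteq D$ be
  compact. Then $\abs{A_N}$ converges almost surely to the finite
  constant
  \begin{equation}\label{E:outer}
    \abs{A}^* = e^{\lambda(\Omega)/2} \, \inf_{N \ge 1} \E\,
    G_{1/2N}(A_N).
  \end{equation}
\end{thm}

\begin{proof}
  Let $g_N = G_{1/2N}(A_N)$, which depends only on the unordered set
  $\Pi_N$. Let $\mathcal{F}_N$ be the $\sigma$-algebra generated by
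  $\Pi_N, \eta_{N+1}, \eta_{N+2}, \dotsc$; these decrease with $N$.
  Conditionally on $\mathcal{F}_{N+1}$, the set $\Pi_N$ is a
  $p$-random subset of $\Pi_{N+1}$ with $p = N/(N+1)$. Lemma
  \ref{T:thinning} with $\alpha = 1/2N$ therefore gives
  \[
    g_{N+1} \le \E\bigl[ g_N \mid \mathcal{F}_{N+1} \bigr].
  \]
  So $(g_N)$ is a backward submartingale with values in $[0,1]$, and
  it converges almost surely. Its limit is unchanged by permuting
  finitely many of the $\eta_j$, and is therefore constant by the
  Hewitt--Savage law. The constant is $\lim \E g_N = \inf \E g_N$.

  By Lemma \ref{T:dual}, $\abs{A_N} = (1+\tau_N)^{m_N}
  G_{\tau_N}(A_N)$. The first factor tends to $e^{\lambda(\Omega)/2}$.
  Since $1 \le (2N\tau_N)^{-1} = 1 + O(N^{-2})$ and $m_N = O(N)$,
  \eqref{E:compare} shows that $G_{\tau_N}(A_N)/g_N \to 1$.
\end{proof}

\medskip

The next result identifies outer magnitude as the least upper
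semicontinuous extension of finite magnitude. Its second part is the
mirror image of \cite[Theorem 2.6]{M-pdms}. Write $(A^j,\lambda_j) \to
(A,\lambda)$ if $A^j \to A$ in the Hausdorff distance on compact
subsets of $D$ and $\lambda_j \to \lambda$ weakly, all the measures
being Crofton measures.

\begin{thm}\label{T:envelope}
  Outer magnitude has the following properties.
  \begin{enumerate}
  \item \label{I:finite} It is monotone under inclusion, and $\abs{A}
    \le \abs{A}^*$, with equality if $A$ is finite.
  \item \label{I:usc} If $(A^j,\lambda_j) \to (A,\lambda)$, then
    $\limsup_j \abs{A^j}^*_{\lambda_j} \le \abs{A}^*_\lambda$.
  \item \label{I:envelope} If $(A^j,\lambda_j) \to (A,\lambda)$, then
    \[
      \abs{A}_\lambda \le \liminf_{j \to \infty} \abs{A^j}_{\lambda_j}
      \le \limsup_{j \to \infty} \abs{A^j}_{\lambda_j}
      \le \abs{A}^*_\lambda.
    \]
    If $A$ lies in the interior of $D$, then each of the two bounds is
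    the limit along some such sequence in which every $A^j$ is finite.
  \end{enumerate}
\end{thm}

\begin{proof}
  (\ref{I:finite}) If $A \subseteq A'$ then $A_N \subseteq A'_N$,
  which gives monotonicity. The inequality follows from the lower
  semicontinuity of magnitude, because $A_N \to A$. If $A$ is finite,
  then almost surely no $h_i$ vanishes at a point of $A$. For large
  $N$ the space $A_N$ is then a copy of $A$ whose distances converge
  to $d_\lambda$, and $\abs{A_N} \to \abs{A}$ by the continuity of
  matrix inversion.

  (\ref{I:usc}) Fix $N$ and $m$. If $A^j \to A$ and $\mathbf{h}^j \to
  \mathbf{h}$ in $\Omega^m$, then by compactness a sign vector which
  belongs to infinitely many of the sets $X(A^j,\mathbf{h}^j)$ belongs
  to $X(A,\mathbf{h})$. Thus $X(A^j,\mathbf{h}^j) \subseteq
  X(A,\mathbf{h})$ for large $j$, and $G_{1/2N}(X(A,\mathbf{h}))$ is a
  bounded upper semicontinuous function of $(A,\mathbf{h})$. The
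  measures $\delta_{A^j} \otimes \lambda_j^{\otimes m}$ converge
  weakly to $\delta_A \otimes \lambda^{\otimes m}$. By the portmanteau
  theorem, each term of
  \[
    \E\, G_{1/2N}(A_N) = \sum_{m=0}^\infty e^{-N\lambda(\Omega)}
    \frac{N^m}{m!} \int_{\Omega^m} G_{1/2N}\bigl(X(A,\mathbf{h})\bigr)
    \, d\lambda^{\otimes m}(\mathbf{h})
  \]
  is upper semicontinuous in $(A,\lambda)$. The series converges
  uniformly while $\lambda(\Omega)$ stays bounded, so its sum is upper
  semicontinuous. The same is then true of the infimum
  \eqref{E:outer}.

  (\ref{I:envelope}) By Lemma \ref{T:uniform}, $(A^j,d_{\lambda_j})
  \to (A,d_\lambda)$ in the Gromov--Hausdorff distance, which gives
  the lower bound. It is attained by finite subsets of $A$ with
  $\lambda_j = \lambda$. The upper bound follows from (\ref{I:finite})
  and (\ref{I:usc}).

  To attain the upper bound, fix a realization of the hyperplanes for
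  which all the almost sure statements above hold. By general
  position, for each $x \in A_N$ there is a point $a_x \in D$ within
  Euclidean distance $1/N$ of $A$ such that $x_i h_i(a_x) > 0$ for all
  $i \le m_N$. Let $F_N$ be the set of these points. If $x$ is
  compatible with $a \in A$, then no hyperplane of $\Pi_N$ strictly
  separates $a$ from $a_x$, so $d_\lambda(a,a_x) \to 0$ uniformly by
  Lemma \ref{T:uniform}. Hence $F_N \to A$. Now spread each atom
  $(\theta_i,s_i)$ of $N^{-1} \sum_{i \le m_N} \delta_{h_i}$ uniformly
  over an interval of values of $s$ containing $s_i$, of length less
  than $1/N$ and so short that no sign at a point of $F_N$ changes.
  Add $\gamma_N \lambda$, where $0 < \gamma_N < 1/N$. The result is a
  Crofton measure $\lambda_N$, and $\lambda_N \to \lambda$. On $F_N$
  the metric $d_{\lambda_N}$ is the metric of $A_N$ plus $\gamma_N
  d_\lambda$, so $\abs{F_N}_{\lambda_N}$ is within $1/N$ of
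  $\abs{A_N}$ if $\gamma_N$ is small enough.
\end{proof}

\medskip

\begin{cor}\label{T:finite-continuity}
  If $\abs{A}_\lambda = \abs{A}^*_\lambda$, and in particular if $A$
  is finite, then $\abs{A^j}_{\lambda_j} \to \abs{A}_\lambda$ whenever
  $(A^j,\lambda_j) \to (A,\lambda)$.
\end{cor}

Continuity at finite subsets of a fixed positive definite normed space
was conjectured in \cite{KRY} and proved by Pendyala \cite[Theorem
5.1]{Pendyala}, and for $\ell_1^n$ by Kali\v{s}nik and Le\v{s}nik
\cite{KL}. Corollary \ref{T:finite-continuity} allows the metric to
vary as well, and applies to hyperbolic space.

\bigskip

\subsection{Convex and geodesic sets} ~

Call $A \subseteq D$ \dfn{$\lambda$-convex} if any two of its points
are joined by a path in $A$ along which every $h \in \supp \lambda$ is
monotone. Every convex set is $\lambda$-convex.

\begin{thm}\label{T:convex}
  If $\lambda$ is a Crofton measure and $A \subseteq D$ is compact and
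  $\lambda$-convex, then
  \[
    \abs{A}^* = \sum_{k=0}^n \frac{\Lambda_k(A)}{2^k k!}.
  \]
\end{thm}

\begin{proof}
  Almost surely every $h_i$ lies in $\supp\lambda$, so Proposition
  \ref{T:cells} gives $\abs{A_N} = \sum_{k=0}^n \tau_N^k\,
  U_{k,N}(A)$. Now apply \eqref{E:U}.
\end{proof}

\medskip

By \eqref{E:faces} with $u = 1$, the sum in Theorem \ref{T:convex} is
the expected number of cells which meet $A$ in a Poisson arrangement
of intensity $\lambda/2$. For convex sets, the usual reading of
magnitude as an effective number of points thus becomes an actual
count.

For a compact subset $A$ of a positive definite normed space $E$,
outer magnitude is always taken with respect to $\rho \otimes ds$.
Hyperplanes which miss the convex hull of $A$ do not affect $A_N$, so
the choice of $D$ is irrelevant. The uniqueness of $\rho$ means that
the norm determines a unique translation-invariant measure on
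unoriented hyperplanes, and intersecting with an affine subspace
produces the corresponding measure for that subspace. Consequently
$\abs{A}^*$ is unchanged by affine isometric embeddings. In Euclidean
spaces, where isometries between subsets extend affinely, it depends
only on $A$ as a metric space.

In a normed space the definition of $\Lambda_k$ reads
\begin{equation}\label{E:Lambda}
  \Lambda_k(A) = \int \vol_k \bigl\{ (\inprod{a}{\theta_1}, \dotsc,
  \inprod{a}{\theta_k}) : a \in A \bigr\} \,
  d\rho(\theta_1) \dotsm d\rho(\theta_k).
\end{equation}
A formula of Schneider and Wieacker \cite{SW}, in the normalization of
\cite[Section 2]{M-HT}, states that $\mu_k^E(K) = 2^k \Lambda_k(K)/k!$
for compact convex $K$. Here $\mu_k^E$ is a continuous valuation,
homogeneous of degree $k$, and $\mu_k^{\ell_2^n} = \omega_k V_k$.

\begin{cor}\label{T:normed}
  Let $E$ be an $n$-dimensional positive definite normed space.
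  \begin{enumerate}
  \item Formula \eqref{E:main} holds for every compact convex $K
    \subseteq E$. In particular, outer magnitude is a continuous
    valuation on such sets, and $t \mapsto \abs{tK}^*$ is a polynomial
    which determines $\mu_k^E(K)$ for every $k$.
  \item Theorem \ref{T:convex} applies to every compact geodesic $A
    \subseteq E$. In particular, $\abs{A}^* = \sum_{k=0}^n 2^{-k}
    V_k'(A)$ for every compact geodesic $A \subseteq \ell_1^n$.
  \end{enumerate}
\end{cor}

\begin{proof}
  The first part is immediate. For the second, suppose that $a,b,c$
  occur in this order on a geodesic, so that $\norm{c-a} = \norm{c-b}
  + \norm{b-a}$. By \eqref{E:generating}, $\inprod{b}{\theta}$ lies
  between $\inprod{a}{\theta}$ and $\inprod{c}{\theta}$ for
  $\rho$-almost every $\theta$, and hence for all $\theta \in \supp
  \rho$. So $A$ is $\lambda$-convex. For $\ell_1^n$ one has $\rho =
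  \frac12 \sum_i (\delta_{e_i} + \delta_{-e_i})$, and \eqref{E:Lambda}
  gives $\Lambda_k = k!\, V_k'$.
\end{proof}

\medskip

In hyperbolic space or a hemisphere, the intersection of $k$
independent hyperplanes is distributed according to an invariant
measure on $(n-k)$-planes. So Theorem \ref{T:convex} expresses the
outer magnitude of a convex body as a fixed linear combination of the
constant $1$ and the quermassintegrals, that is, the measures of the
sets of $j$-planes meeting the body. In dimension two, the classical
formulas for the measure of the lines meeting a convex body and for
the integral of their chord lengths \cite{Santalo} give the same
answer in all three geometries:
\[
  \abs{K}^* = 1 + \frac{1}{4} \operatorname{perimeter}(K)
  + \frac{\pi}{16} \operatorname{area}(K).
\]
For example, a Euclidean disc of radius $r$ has outer magnitude $(1 +
\pi r/4)^2$.

\bigskip

\subsection{Volume and dimension} ~

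The magnitude function of a compact subset of Euclidean space
determines its Minkowski dimension \cite{M-capacities} and its volume
\cite{BC}. The next theorem shows that outer magnitude loses neither.
Let $\mathcal{N}(A)$ be the largest cardinality of a subset of $A$
whose points are at mutual distances at least $1$, and put
\[
  c_E = \frac{1}{2^n n!} \int \abs{\det(\theta_1,\dotsc,\theta_n)} \,
  d\rho(\theta_1) \dotsm d\rho(\theta_n) > 0.
\]
By \eqref{E:Lambda}, $\Lambda_n(A) = 2^n n!\, c_E \vol_n(A)$ for every
compact $A$.

\begin{thm}\label{T:volume}
  Let $A$ be a compact subset of an $n$-dimensional positive definite
  normed space $E$.
  \begin{enumerate}
  \item \label{I:dimension} There are constants $c, C > 0$, depending
    only on $E$, such that $c\, \mathcal{N}(A) \le \abs{A} \le
    \abs{A}^* \le C \mathcal{N}(A)$. Hence the upper and lower growth
    exponents of both $\abs{tA}$ and $\abs{tA}^*$ as $t \to \infty$
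    are the upper and lower Minkowski dimensions of $A$.
  \item \label{I:volume} $\abs{A}^* \ge c_E \vol_n(A)$, and $t^{-n}
    \abs{tA}^* \to c_E \vol_n(A)$ as $t \to \infty$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Throughout, $q = e^{-1/N}$ and $J$ is a $(1-q)$-random subset of
  $\Pi_N$. Unconditionally, $J$ is a Poisson process of intensity
  $N(1-q)\lambda$, and $\frac12 \le N(1-q) \le 1$. By Fatou's lemma,
  $\abs{A}^* \le \liminf_N \E \abs{A_N}$.

  (\ref{I:dimension}) Take $D \supseteq A + B$. The set $A$ is covered
  by $\mathcal{N}(A)$ translates of $B$ centered in $A$, so Lemma
  \ref{T:count} and \eqref{E:faces} with $u=1$ give
  \[
    \E \abs{A_N} \le \E\, \#X(A,\eta_1)
    \le \mathcal{N}(A) \sum_{k=0}^n \frac{\Lambda_k(B)}{k!}.
  \]
  For the lower bound, let $\mu$ be counting measure on a largest
  $1$-separated subset of $A$. A ball of radius $r$ contains at most
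  $(2r+1)^n$ points of this subset, so $Z(\mu,\mu) \le
  \mathcal{N}(A)/c$ for a constant $c > 0$ depending only on $n$.

  (\ref{I:volume}) The proof uses a $Z$-orthogonal basis, obtained by
  sweeping the arrangement with concentric spheres. Let $\mathcal{S}$
  be the family of $S \subseteq \{1,\dotsc,m_N\}$ with $D \cap H_S \ne
  \emptyset$. For $S \in \mathcal{S}$ the point $v_S$ lies in $D$, and
  $v_S = \sum_{i \in S} \alpha_i \theta_i$, where $\theta_i$ is the
  normal of $h_i$. No $\alpha_i$ vanishes, since otherwise $v_S = v_{S
  \setminus \{i\}}$, contrary to \eqref{E:generic}. Define a sign
  vector $x^S$ by $x^S_i = \sgn \alpha_i$ for $i \in S$ and $x^S_j =
  \sgn h_j(v_S)$ for $j \notin S$, and define the product measure
  \[
    w_S = \bigotimes_{i \in S} \bigl( \delta_{x^S_i} - q\,
    \delta_{-x^S_i} \bigr) \otimes \bigotimes_{j \notin S}
    \delta_{x^S_j}.
  \]
  It is supported on sign vectors compatible with $v_S$, its mass is
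  $(1-q)^{\#S}$, and $Z(w_S,w_S) = (1-q^2)^{\#S}$.

  Suppose that $S \ne T$ and $\norm{v_T}_2 \le \norm{v_S}_2$. Then
  $v_T \ne v_S$ by \eqref{E:generic}, so
  \[
    0 > \inprod{v_T - v_S}{v_S} = \sum_{i \in S} \alpha_i h_i(v_T).
  \]
  Hence there is an $i \in S \setminus T$ with $x^T_i = -x^S_i$. The
  $i$th factor of $Z(w_S,w_T)$ is then $q - q = 0$. So the $w_S$ are
  orthogonal. Since $\#D_N = \#\mathcal{S}$ by \eqref{E:faces} with $u
  = 1$, they form a basis for the measures on $D_N$.

  If $v_S \in A$, then $w_S$ is supported in $A_N$. Bessel's
  inequality, applied to the weighting of $A_N$, gives
  \[
    \abs{A_N} \ge \sum_{S \,:\, v_S \in A} \tau_N^{\#S}
    \ge \tau_N^n\, U_{n,N}(A),
  \]
  and so $\abs{A}^* \ge c_E \vol_n(A)$ by \eqref{E:U}.

  For the upper bound, let $f(x) = \Prob\bigl(x|_J \in A_N|_J \mid
  \Pi_N\bigr)$, which equals $1$ on $A_N$. Expanding the weighting $w$
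  of $A_N$ in the basis and applying the Cauchy--Schwarz inequality to
  $\abs{A_N} = \int f \, dw$ yields
  \begin{equation}\label{E:Parseval}
    \abs{A_N} \le \sum_{S \in \mathcal{S}} (1-q^2)^{-\#S}
    \Bigl( \int f \, dw_S \Bigr)^2 .
  \end{equation}
  A term with $v_S \in A$ equals $\tau_N^{\#S}$. To estimate a general
  term, let $\mathcal{E}_S$ be the event that the closed cell
  containing $v_S$ in the arrangement $J \setminus S$ meets $A$, and
  let $\pi_S = \Prob(\mathcal{E}_S \mid \Pi_N)$. For fixed $J$, the
  indicator of $\{x : x|_J \in A_N|_J\}$ does not depend on the
  coordinates in $S \setminus J$, and it vanishes on the support of
  $w_S$ unless $\mathcal{E}_S$ occurs. Its integral against $w_S$ is
  thus at most $(1-q)^{\#(S \setminus J)}\, 2^{\#(S \cap J)}
  \ind_{\mathcal{E}_S}$ in absolute value. Given $\Pi_N$, the sets $J
  \cap S$ and $J \setminus S$ are independent, so
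  \[
    \Bigl\vert \int f \, dw_S \Bigr\vert
    \le \bigl( q(1-q) + 2(1-q) \bigr)^{\#S} \pi_S .
  \]
  Each term of \eqref{E:Parseval} is therefore at most $9^n
  \tau_N^{\#S} \pi_S$.

  Let $\phi(r)$ be the probability that the cell containing $0$, in a
  Poisson process of intensity $\frac12 \rho \otimes ds$ on $S^{n-1}
  \times \R$, contains a point of norm at least $r$. Since $\supp\rho$
  spans $\R^n$, this cell is almost surely bounded, and $\phi(r) \to
  0$ as $r \to \infty$. Take expectations in \eqref{E:Parseval} using
  the multivariate Mecke formula. The points $v_S$ with $\#S = n$ have
  intensity $(2N)^n c_E$ in $D$, and $2N\tau_N \le 1$, so
  \[
    \abs{A}^* \le c_E \vol_n(A)
    + 9^n c_E \int_{D \setminus A} \phi\bigl(\dist(v,A)\bigr) \, dv
    + 9^n \sum_{k=0}^{n-1} \frac{\Lambda_k(D)}{2^k k!}.
  \]
  Replace $A$ and $D$ by $tA$ and $tD$. The last sum is $O(t^{n-1})$,
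  and the integral is $o(t^n)$ by dominated convergence, because $A$
  is closed.
\end{proof}

\bigskip

\section{Magnitude of convex sets in normed spaces} \label{S:normed}

By Corollary \ref{T:normed}, outer magnitude is a continuous valuation
in every finite-dimensional positive definite normed space $E$. This
section determines the spaces in which magnitude itself has either of
these two properties. Both properties pass from $E$ to its subspaces.

\subsection{Inclusion--exclusion} ~

The obstruction is visible in small triangles. The use of a triangle,
and the expansion of the kernel in the proof below, follow Pendyala
\cite{Pendyala}.

\begin{thm}\label{T:valuation}
  The following are equivalent for a finite-dimensional positive
  definite normed space $E$.
  \begin{enumerate}
  \item \label{I:list} $E$ is isometric to $\R$ or to $\ell_1^2$.
  \item \label{I:equal} $\abs{K} = \abs{K}^*$ for every compact convex
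    $K \subseteq E$.
  \item \label{I:valuation} Magnitude is a valuation on the compact
    convex subsets of $E$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Formula \eqref{E:l1} holds for all compact convex subsets of
  $\ell_1^2$ \cite[Theorem 4.6]{LM}. So Corollary \ref{T:normed} gives
  (\ref{I:list}) $\Rightarrow$ (\ref{I:equal}) $\Rightarrow$
  (\ref{I:valuation}).

  Suppose that (\ref{I:valuation}) holds and (\ref{I:list}) fails. It
  may be assumed that $\dim E = 2$ and that $\supp \rho$ contains
  three pairwise nonparallel vectors $\theta_1,\theta_2,\theta_3$.
  Indeed, a plane without three such vectors is isometric to
  $\ell_1^2$. If $\dim E \ge 3$, choose three linearly independent
  functionals in $\supp\rho$ and pass to a plane on which they are
  pairwise independent.

  Let $T$ be a triangle whose sides are orthogonal to the $\theta_i$.
  Let $a,b,c$ be the lengths of its sides in $E$, and let $e$ and $e'$
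  be unit vectors along the first two, pointing away from their common
  vertex. By (\ref{I:valuation}), translation invariance, and
  monotonicity, the magnitude of $[0,y]e + [0,y']e'$ is an affine
  function of each of $y$ and $y'$. A segment of length $y$ has
  magnitude $1 + y/2$ \cite{LW}, so this function is $1 + (y+y')/2 +
  \gamma yy'$ for some constant $\gamma$. Cutting the parallelogram
  with $y = ta$ and $y' = tb$ into two isometric copies of $tT$ gives
  \begin{equation}\label{E:triangle}
    \abs{tT} = 1 + \frac{a+b+c}{4}\, t + O(t^2)
    = 1 + \frac{\Lambda_1(T)}{2}\, t + O(t^2)
    \qquad \text{as } t \to 0^+.
  \end{equation}
  The second equality holds because almost every line which meets $T$
  meets exactly two of its sides.

  Write $\inprod{T}{\theta} = [m(\theta) - r(\theta), m(\theta) +
  r(\theta)]$. There is no $z$ with $\inprod{z}{\theta_i} =
  m(\theta_i)$ for $i = 1,2,3$, since all three barycentric
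  coordinates of such a point would be $1/2$. As $m$ is continuous, it
  follows that
  \[
    \delta = \min_{z \in \R^2} \int \frac{(\inprod{z}{\theta} -
      m(\theta))^2}{r(\theta)} \, d\rho(\theta) > 0.
  \]
  For $x \in T$ let $\psi_x(h) = \sgn h(x)$, regarded as an element of
  $L_2(\lambda)$ on the set of lines meeting $T$. Then $2\norm{x-y} =
  \Lambda_1(T) - \inprod{\psi_x}{\psi_y}$. Every power of
  $\inprod{\psi_x}{\psi_y}$ is a positive semidefinite kernel, so for
  a finitely supported $\mu$ on $T$ of mass $1$,
  \[
    \int\!\!\int e^{-t\norm{x-y}} \, d\mu(x) \, d\mu(y)
    \ge e^{-t\Lambda_1(T)/2} \Bigl( 1 + \frac{t}{2}
    \Bigl\Vert \int \psi_x \, d\mu(x) \Bigr\Vert_{L_2}^2 \Bigr).
  \]
  The integral of $\psi_x(\theta,s)$ over $s \in \inprod{T}{\theta}$
  is $2(\inprod{x}{\theta} - m(\theta))$. Taking $z = \int x \,
  d\mu(x)$, the Cauchy--Schwarz inequality in $s$ shows that the
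  squared norm above is at least $2\delta$. Hence $\abs{tT} \le
  e^{t\Lambda_1(T)/2}/(1 + \delta t)$, which contradicts
  \eqref{E:triangle}.
\end{proof}

\medskip

The last inequality does not depend on (\ref{I:valuation}). It shows
that Meckes's conjecture $\lim_{t \to 0^+} (\abs{tK} - 1)/t =
V_1(K)/2$ \cite[Conjecture 5]{M-intrinsic} fails for every Euclidean
triangle. By \eqref{E:main}, that conjecture too is true for outer
magnitude.

\bigskip

\subsection{Continuity} ~

A thin neighborhood of a flat set supports measures which approximate
derivatives in the transverse directions. The question is whether such
derivatives can be used to increase the magnitude. To study them, let
$\kappa(x) = e^{-\norm{x}}$ and let $\sigma = (2\pi)^{-n}
\widehat{\kappa}$ be the \dfn{spectral density} of $E$. It is a
smooth, bounded, even probability density. The formula
\[
  Z(u,u') = \int \widehat{u}\, \overline{\widehat{u'}} \, \sigma \, d\xi
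\]
extends $Z$ from measures to the real, compactly supported
distributions $u$ of \dfn{finite energy}, meaning those with
$\widehat{u} \in L_2(\sigma)$. The mass of $u$ is $u(1) =
\widehat{u}(0)$.

The first two lemmas are estimates of a familiar kind (cf.\
\cite[Section 4]{M-pdms} and \cite[Section 4]{LM}).

\begin{lemma}\label{T:density}
  There is a $c > 0$ such that $\sigma(\xi) \ge c\, (1 +
  \norm{\xi}_2)^{-2n}$ for all $\xi$.
\end{lemma}

\begin{proof}
  Let $\nu$ and $\nu_0$ be the images of $\rho \otimes dt/(\pi t^2)$
  and $\rho \otimes dt/(\pi(1+t^2))$ under $(\theta,t) \mapsto
  t\theta$. Then $\norm{x} = \int (1 - \cos\inprod{x}{\xi}) \,
  d\nu(\xi)$, so $\sigma$ is the density of the symmetric infinitely
  divisible law with L\'evy measure $\nu$. Since $\nu_0$ is finite and
  $\nu_0 \le \nu$, this law is the convolution of a probability
  measure $\nu'$ with the compound Poisson law of $\nu_0$. It
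  therefore dominates a positive multiple of $\nu' * \nu_0^{*n}$.

  The measure $\nu_0^{*n}$ is a mixture of the laws of $\sum_{i=1}^n
  t_i \theta_i$, where the $t_i$ are independent Cauchy variables. For
  small $\delta > 0$, the tuples with
  $\abs{\det(\theta_1,\dotsc,\theta_n)} \ge \delta$ have positive
  measure, and they contribute a density of at least
  $c'(1+\norm{\xi}_2)^{-2n}$. Convolution with $\nu'$ preserves a
  bound of this form.
\end{proof}

\medskip

\begin{lemma}\label{T:box}
  Let $K_L = [0,L] \times [-L,L]^{n-1} \subseteq E$ and $c_0 = (\int
  \kappa)^{-1} = ((2\pi)^n \sigma(0))^{-1}$. Then $\abs{K_L} \le c_0
  \vol_n(K_L) + O(L^{n-1})$ for $L \ge 1$.
\end{lemma}

\begin{proof}
  Let $\psi$ be a smooth even probability density supported in
  $[-1,1]^n$, and let $K' = K_L + [-1,1]^n$. Then $\psi * \ind_{K'} =
  1$ on $K_L$. Integrating this function against a measure on $K_L$
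  and using Parseval's formula and the Cauchy--Schwarz inequality
  gives
  \[
    \abs{K_L} \le (2\pi)^{-2n} \int \bigl\vert \widehat{\ind_{K'}}
    \bigr\vert^2 \, \frac{\widehat{\psi}^2}{\sigma} \, d\xi .
  \]
  The function $\widehat{\psi}^2/\sigma$ is smooth and even, and it is
  bounded by Lemma \ref{T:density}. So it is at most $1/\sigma(0) + C
  \sum_j \min\{1,\xi_j^2\}$. The constant term contributes $c_0
  \vol_n(K')$. Each other term contributes $O(L^{n-1})$, because the
  $j$th factor of $\widehat{\ind_{K'}}$ has modulus at most
  $2/\abs{\xi_j}$.
\end{proof}

\medskip

By Lemma \ref{T:density}, weak convergence of Fourier transforms in
$L_2(\sigma)$ implies convergence as tempered distributions. The
completion under $Z$ of the measures on a compact set $K$ therefore
consists of distributions supported in $K$. On this completion, mass
is a linear functional of norm $\abs{K}^{1/2}$, which is finite by
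Theorem \ref{T:volume}. As in \cite{M-capacities}, the vector $w_K$
which represents it is called the weighting of $K$. Thus $Z(w_K,\mu) =
\mu(K)$ for all measures $\mu$ on $K$, and $Z(w_K,w_K) = w_K(1) =
\abs{K}$.

\begin{lemma}\label{T:criterion}
  The following are equivalent for a compact convex set $K \subseteq
  E$.
  \begin{enumerate}
  \item \label{I:cts} Magnitude, as a function of compact convex
    subsets of $E$, is continuous at $K$.
  \item \label{I:bound} $u(1)^2 \le \abs{K} \, Z(u,u)$ for every
    distribution $u$ of finite energy supported in $K$.
  \end{enumerate}
  When they hold, $Z(w_K,u) = u(1)$ for every such $u$.
\end{lemma}

\begin{proof}
  Let $M = \lim_{\eps \to 0^+} \abs{K + \eps B}$. By monotonicity and
  lower semicontinuity, (\ref{I:cts}) is equivalent to $M = \abs{K}$.
  Convolving $u$ with a smooth probability density supported in $\eps
  B$ gives a measure on $K + \eps B$ with the same mass and no greater
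  energy. Hence $u(1)^2 \le M Z(u,u)$, and (\ref{I:cts}) implies
  (\ref{I:bound}). Conversely, the weightings of $K + \eps B$ have a
  weak limit point $u$ as $\eps \to 0^+$. It is supported in $K$, with
  $u(1) = M$ and $Z(u,u) \le M$, so (\ref{I:bound}) gives $M \le
  \abs{K}$.

  Finally, (\ref{I:bound}) implies that $2u(1) - Z(u,u) \le \abs{K}$
  for all such $u$, with equality at $w_K$. Taking the first variation
  at $w_K$ gives the last claim.
\end{proof}

\medskip

The main step is the following characterization of three-dimensional
Euclidean space. Its proof passes to the weighting of a half-plane and
applies a Wiener--Hopf argument. The ratio $\sigma_1/\sigma_0$ which
appears is a regression function of a stable random vector, and the
link between linear regression and Euclidean structure goes back to
Hardin \cite{Hardin}.

\begin{prop}\label{T:three}
  Let $E$ be a three-dimensional positive definite normed space. If
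  magnitude is continuous on the compact convex subsets of $E$, then
  $E$ is isometric to $\ell_2^3$.
\end{prop}

\begin{proof}
  By Kakutani's theorem \cite{Kakutani}, a three-dimensional normed
  space is Euclidean if each of its two-dimensional subspaces is the
  range of a projection of norm one. By compactness it is enough to
  find such a projection onto $F = e^\perp$ for almost every $e \in
  S^2$.

  \emph{Step 1: choice of the plane.} Write frequencies as $\xi + \eta
  e$ with $\xi \in F$ and $\eta \in \R$, and put $\sigma_j(\xi) = \int
  \eta^j \sigma(\xi + \eta e) \, d\eta$ for $j = 0,1,2$. For a fixed
  frequency of Euclidean length $\ell$, the average over $e$ of
  $\eta^2 (1 + \norm{\xi}_2)^{-3}$ is
  \[
    \int_0^{\pi/2} \frac{\ell^2 \cos^2\alpha \, \sin\alpha}{(1 + \ell
      \sin\alpha)^3} \, d\alpha \le \int_0^\infty \frac{y \,
      dy}{(1+y)^3} < \infty.
  \]
  Since $\sigma$ is integrable, for almost every $e$,
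  \begin{equation}\label{E:moment}
    \int_F \sigma_2(\xi) (1 + \norm{\xi}_2)^{-3} \, d\xi < \infty.
  \end{equation}
  The norm is differentiable outside a cone of measure zero, so for
  almost every $e$ it is also differentiable at almost every point of
  $F$. Fix an $e$ with both properties.

  For each $y$, the function $\int e^{iy\eta} \sigma(\xi + \eta e) \,
  d\eta$ is almost everywhere $(2\pi)^{-2}$ times the Fourier
  transform of $\kappa(\cdot + ye)$ on $F$. Setting $y = 0$, and
  differentiating at $y = 0$ by dominated convergence, gives
  \begin{equation}\label{E:sigma01}
    \sigma_0 = (2\pi)^{-2}\, \widehat{\kappa|_F}, \qquad
    i\sigma_1 = (2\pi)^{-2}\, \widehat{(\partial_e \kappa)|_F}
  \end{equation}
  almost everywhere. With these versions, $\sigma_0$ is the spectral
  density of $F$, and $\sigma_1$ is real, odd, smooth, and bounded.

  Let $K \subseteq F$ be compact and convex, and let $\varphi$ be a
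  smooth function on $F$ supported in $K$. The distribution $\varphi
  \otimes \delta_0'$ has Fourier transform $i\eta\,
  \widehat{\varphi}(\xi)$ and mass zero, and it has finite energy by
  \eqref{E:moment}. The definition of $w_K$ and Lemma
  \ref{T:criterion} therefore give
  \begin{equation}\label{E:orthogonal}
    \int_F \widehat{w_K}\, \overline{\widehat{\varphi}}\, \sigma_0 \,
    d\xi = \int_F \varphi \, dx, \qquad
    \int_F \widehat{w_K}\, \overline{\widehat{\varphi}}\, \sigma_1 \,
    d\xi = 0.
  \end{equation}

  \emph{Step 2: passage to a half-plane.} Choose any orthonormal
  coordinates on $F$, and put $s_j(t) = \sigma_j(t,0)$ for $j = 0,1$.
  Let $K_L$ and $c_0$ be as in Lemma \ref{T:box} for the space $F$,
  and let $v_L = w_{K_L} - c_0 \ind_{K_L}$. Since
  $Z(\ind_{K_L},\ind_{K_L}) \le \vol_2(K_L)/c_0$, that lemma gives
  \[
    Z(v_L,v_L) \le \abs{K_L} - c_0 \vol_2(K_L) \le CL.
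  \]
  Fix a smooth real function $\beta$ supported in $(-1,1)$ with $\int
  \beta = 1$. For continuous $\Phi$ on $F$ such that $(1 +
  \abs{\xi_1})^k \Phi(\xi)$ is bounded for every $k$, define
  \[
    T_L(\Phi) = \int_F \widehat{v_L}(\xi)\, \Phi(\xi)\,
    \overline{\widehat{\beta}(L\xi_2)} \, d\xi .
  \]
  By the Cauchy--Schwarz inequality and the substitution $y = L\xi_2$,
  \[
    \abs{T_L(\Phi)}^2 \le C \int\!\!\int
    \frac{\abs{\Phi(t,y/L)}^2}{\sigma_0(t,y/L)}\, \vert
    \widehat{\beta}(y) \vert^2 \, dt \, dy
    \xrightarrow{L \to \infty} C' \int
    \frac{\abs{\Phi(t,0)}^2}{s_0(t)} \, dt,
  \]
  where Lemma \ref{T:density} justifies dominated convergence. Let $L
  \to \infty$ along an ultrafilter. By the Riesz representation
  theorem there is a $V \in L_2(s_0)$ such that $T_L(\Phi) \to 2\pi
  \int V(t) \Phi(t,0) \, dt$ for every such $\Phi$. Put $\Gamma(t) =
  c_0 + itV(t)$.

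  Let $b$ be one of the functions $1, \sigma_0, \sigma_1$, and let
  $\varphi \in C_c^\infty(\R)$ be real. Then along the ultrafilter,
  \begin{equation}\label{E:limit}
    \int_F i\xi_1\, \widehat{w_{K_L}}(\xi)\, b(\xi)\,
    \overline{\widehat{\varphi}(\xi_1) \widehat{\beta}(L\xi_2)} \, d\xi
    \longrightarrow 2\pi \int \Gamma(t)\, b(t,0)\,
    \overline{\widehat{\varphi}(t)} \, dt.
  \end{equation}
  Indeed, $v_L$ produces the term $itV(t)$, and $c_0 \ind_{K_L}$
  contributes
  \[
    c_0 \int\!\!\int \bigl(1 - e^{-iLt}\bigr) \frac{2 \sin y}{y}\,
    b(t,y/L)\, \overline{\widehat{\varphi}(t) \widehat{\beta}(y)} \,
    dt \, dy,
  \]
  which tends to $2\pi c_0 \int b(t,0) \overline{\widehat{\varphi}(t)}
  \, dt$ by dominated convergence and the Riemann--Lebesgue lemma.

  The left side of \eqref{E:limit} equals $-\int \widehat{w_{K_L}}\,
  \overline{\widehat{\varphi_L}}\, b \, d\xi$, where $\varphi_L(x) =
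  L^{-1} \varphi'(x_1) \beta(x_2/L)$ has integral zero. It vanishes if
  $b = 1$ and $\supp\varphi \subseteq (-\infty,0)$, because $w_{K_L}$
  is supported in $K_L$. By \eqref{E:orthogonal} it also vanishes if
  $b$ is $\sigma_0$ or $\sigma_1$ and $\supp\varphi \subseteq (0,L)$.
  Hence $\Gamma$ is the Fourier transform of a distribution supported
  in $[0,\infty)$, and
  \[
    \overline{\Gamma}, \qquad \Gamma s_0, \qquad \Gamma s_1
  \]
  are all Fourier transforms of distributions supported in
  $(-\infty,0]$.

  \emph{Step 3: the ratio $s_1/s_0$ is a polynomial.} Multiplication
  by $1 - it$ or by $(1-it)^{-1}$ preserves the property of being the
  Fourier transform of a tempered distribution supported in
  $(-\infty,0]$. After multiplication by a high power of
  $(1-it)^{-1}$, the three functions above lie in $L_2(\R)$, by Lemma
  \ref{T:density}. A convolution of $L_2$ functions supported in
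  $(-\infty,0]$ is supported there too. So the products
  $\abs{\Gamma}^2 s_0$ and $\abs{\Gamma}^2 s_1$ are Fourier transforms
  of distributions supported in $(-\infty,0]$. These products are
  real, so the supports are symmetric and lie in $\{0\}$. Thus both
  products agree almost everywhere with polynomials.

  Since $s_0$ is bounded and $V \in L_2(s_0)$, the function
  $\abs{\Gamma}^2 s_0/(1+t^2)$ is integrable, and the first polynomial
  is a constant. The constant is nonzero, for otherwise $V(t) =
  ic_0/t$, which is not square integrable near $0$. It follows that
  $s_1/s_0$ is a polynomial.

  \emph{Step 4: the projection.} The coordinates in Step 2 were
  arbitrary, so the smooth odd function $r = \sigma_1/\sigma_0$ is a
  polynomial on every line through $0$. The Cauchy--Schwarz inequality
  gives $r^2 \sigma_0 \le \sigma_2$ almost everywhere. By
  \eqref{E:moment} and Lemma \ref{T:density} for $F$,
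  \[
    \int_F r(\xi)^2 (1 + \norm{\xi}_2)^{-7} \, d\xi < \infty.
  \]
  In polar coordinates this shows that $r$ has degree less than three
  on almost every line through $0$. Being odd, it is linear on those
  lines, and so $r(\xi) = \inprod{a}{\xi}$ everywhere, where $a =
  \nabla r(0) \in F$. By \eqref{E:sigma01}, $\partial_e \kappa =
  \partial_a \kappa$ almost everywhere on $F$. The derivative of the
  norm in the direction $e - a$ thus vanishes at almost every $x \in
  F$. By convexity and continuity, $\norm{x + y(e-a)} \ge \norm{x}$
  for all $x \in F$ and $y \in \R$. Hence the projection onto $F$
  along $e - a$ has norm one.
\end{proof}

\medskip

\begin{thm}\label{T:continuity}
  Let $E$ be a finite-dimensional positive definite normed space.
  Magnitude is continuous in the Hausdorff distance on the compact
  convex subsets of $E$ if and only if $\dim E \le 2$ or $E$ is
  isometric to $\ell_2^3$ or $\ell_2^4$.
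\end{thm}

\begin{proof}
  In any $E$, magnitude is continuous at convex sets with nonempty
  interior \cite[Theorem 4.15]{LM}. A point or a segment $K$ of length
  $\ell$ has $\abs{K} = 1 + \ell/2 = \abs{K}^*$, so Corollary
  \ref{T:finite-continuity} gives continuity there as well. This
  settles the case $\dim E \le 2$.

  Let $E = \ell_2^n$ with $n \le 4$, and let $K$ have nonempty
  interior in a subspace $F$ of dimension $d < n$. For frequencies
  $(\xi,\eta) \in F \times F^\perp$, the spectral density is a
  multiple of $(1 + \norm{\xi}_2^2 + \norm{\eta}_2^2)^{-(n+1)/2}$. Let
  $u$ have finite energy and be supported in $K$. By the structure
  theorem for distributions supported in a subspace \cite[Theorem
  2.3.5]{Hormander}, $\widehat{u}(\xi,\eta)$ is a polynomial in $\eta$
  whose coefficients are Fourier transforms of distributions on $F$
  supported in $K$. A polynomial of degree $k$ on $F^\perp$ is square
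  integrable against $\sigma(\xi,\cdot)$ only if $2k < d+1$. Since $d
  \le 3$, it follows that $\widehat{u}$ is the sum of a term
  $\widehat{u_0}(\xi)$ and a term linear in $\eta$. These are
  orthogonal because $\sigma$ is even in $\eta$. Lemma
  \ref{T:criterion}, applied in $F$, now gives
  \[
    u(1)^2 = u_0(1)^2 \le \abs{K}\, Z(u_0,u_0) \le \abs{K}\, Z(u,u).
  \]
  The same lemma, applied in $E$, shows that magnitude is continuous
  at $K$.

  Conversely, suppose that $\dim E \ge 3$ and that magnitude is
  continuous. By Proposition \ref{T:three}, every three-dimensional
  subspace of $E$ is Euclidean, so $E$ is Euclidean by the
  parallelogram law. It remains to exclude $\ell_2^5$. Let $K_L$ and
  $c_0$ be as in Lemma \ref{T:box} for the subspace $\ell_2^4$, and
  let $u = \ind_{K_L} \otimes (\delta_0 + \frac13 \delta_0'')$. Then
  $u(1) = \vol_4(K_L)$ and
  \[
    Z(u,u) = \int_{\R^4} \bigl\vert \widehat{\ind_{K_L}} \bigr\vert^2
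    \, b \, d\xi, \qquad \text{where} \quad
    b(\xi) = \int_\R \Bigl( 1 - \frac{\eta^2}{3} \Bigr)^2
    \sigma(\xi,\eta) \, d\eta .
  \]
  Here $\sigma$ is a multiple of $(1 + \norm{\xi}_2^2 + \eta^2)^{-3}$,
  so $b$ is bounded and continuous. The probability density
  proportional to $(1+\eta^2)^{-3}$ has second moment $1/3$ and fourth
  moment $1$, whence $(2\pi)^4 b(0) = (1 - \frac29 + \frac19)/c_0 =
  8/(9c_0)$. By scaling and Plancherel's theorem,
  \[
    \frac{u(1)^2}{Z(u,u)} = \Bigl( \frac98 + o(1) \Bigr) c_0
    \vol_4(K_L) \qquad \text{as } L \to \infty.
  \]
  For large $L$ this exceeds $\abs{K_L}$ by Lemma \ref{T:box}, so
  magnitude is discontinuous at $K_L$ by Lemma \ref{T:criterion}.
\end{proof}

\medskip

For arbitrary compact sets, magnitude is known to be discontinuous
also along Euclidean spherical shells shrinking to a sphere (see
\cite[Section 2]{M-intrinsic}). The results above do not decide in
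which two-dimensional normed spaces it is continuous on all compact
sets. They do show that in every dimension the two extensions of
finite magnitude usually agree. By Theorem \ref{T:envelope}, the
function $A \mapsto \abs{A}^* - \abs{A}$ is nonnegative and upper
semicontinuous, and it vanishes on finite sets. It therefore vanishes
on a dense $G_\delta$ family of compact subsets of $E$.

\end{document}
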